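# A short proof of the $(d/n)^{1/4}$ rate of EM for an over-specified Gaussian mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dwivedi, Ho, Khamaru, Wainwright, Jordan and Yu studied the EM algorithm fitting a balanced symmetric two-component mixture to $n$ samples from one $d$-dimensional Gaussian. They proved that it reaches error about $(d/n)^{1/4}$ in about $(n/d)^{1/2}$ steps. We derive their theorem from a deterministic inequality that holds for every data set and involves only the largest eigenvalue of the sample second-moment matrix. The inequality follows from Cauchy–Schwarz, Jensen and one algebraic identity. The proof uses no population EM operator, no nonlinear empirical process and no localization. It gives the exponent $1/4$ exactly, with explicit constants and no logarithmic loss, for all starting points at once.

## 1. The theorem and previous proofs

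Let $X_1,\dots,X_n\in\mathbb R^d$, and write $\mathbb E_n f(X)=\frac1n\sum_i f(X_i)$. The EM algorithm for the model $\frac12N(\theta,\sigma^2I_d)+\frac12N(-\theta,\sigma^2I_d)$, with $\sigma$ known, is

$$
\theta^{t+1}=M_n(\theta^t),\qquad M_n(\theta)=\mathbb E_n\big[X\tanh(\langle\theta,X\rangle/\sigma^2)\big]. \tag{1}
$$

Dividing the data and the iterates by $\sigma$ reduces everything to $\sigma=1$.

The main result of Dwivedi et al. is the following.

**Main Theorem** ([1, Theorem 3]). *There are universal constants $c_1,\dots,c_4$ with the following property. Let the $X_i$ be i.i.d. $N(0,\sigma^2I_d)$, let $\alpha\in(0,\frac14)$ and $\delta\in(0,1)$, and suppose that*

$$
n\ge c_1\Big(d+\log\frac{\log(1/\alpha)}{\delta}\Big),\qquad
t\ge c_2\log\frac{\|\theta^0\|^2n}{\sigma^2d}+c_3\Big(\frac nd\Big)^{\frac12-2\alpha}\log\frac nd\,\log\frac1\alpha .
$$

*Then, with probability at least $1-\delta$,*

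$$
\|\theta^t\|\le\|\theta^0\|\prod_{j=0}^{t-1}\gamma_{\rm up}(\theta^j)+c_4\,\sigma\left(\frac{d+\log\frac{\log(4/\alpha)}{\delta}}{n}\right)^{\frac14-\alpha}. \tag{2}
$$

Here $\gamma_{\rm up}(\theta)=1-p+p/(1+\|\theta\|^2/(2\sigma^2))$ and $p=1-\mathbb P(Z>1)$. Throughout, $Z\sim N(0,1)$.

The arXiv text of [1] has an extra factor $\sigma^2$ inside the last bracket of (2). For $\sigma\ge1$ that version follows from (2). For small $\sigma$ the factor contradicts scale invariance (Remark 3), so we have stated the scale-invariant form.

**The original proof.** The proof in [1] has three parts.

1. Contraction estimates are proved for the population operator $M=\mathbb E M_n$.
2. The process $M_n-M$ is bounded uniformly on balls, using symmetrization, the Ledoux–Talagrand contraction inequality and nets.
3. The trajectory is cut into epochs lying in shrinking annuli. A non-expansion lemma and an induction over epochs then push the exponent towards $1/4$.

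**Later work.** Ho et al. [2] turned this localization argument into a general theorem. Kwon, Ho and Caramanis [3] applied localization to mixed linear regression.

The simplest earlier route that I know is that of Wu and Zhou [4], found independently of [1]. They bound the *relative* deviation $\|M_n(\theta)-M(\theta)\|/\|\theta\|$ uniformly in $\theta$ and compare the iterates with perturbed population recursions. This dispenses with the epochs, but it still needs part 1 and a version of part 2.

Their theorem covers the harder problem of an arbitrary bounded true centre. From a small random start it gives error $(d/n)^{1/4}$, up to logarithms, in $O(\sqrt n)$ steps. For $d=1$ their error bound has no logarithms. Weinberger and Bresler [5] extended this analysis to unequal weights.

## 2. What is new

We replace all three parts by the following statement, in which nothing is random.

**Theorem A.** *Let $\sigma=1$ and let $X_1,\dots,X_n\in\mathbb R^d$ be arbitrary. Suppose that $L\ge1$ and $\mathbb E_nXX^\top\preceq L\,I_d$. Then for every $\theta^0$ and every $t\ge0$,*

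$$
\|\theta^t\|^2\le 3(L-1)+\frac{\|\theta^0\|^2}{1+\frac23\,t\,\|\theta^0\|^2}.
$$

For Gaussian data one can take $L-1$ of order $\sqrt{d/n}$, by the textbook bound on a sample covariance matrix. This is the source of the exponent $1/4$. From now on put

$$
\omega=\frac{d+\log(1/\delta)}{n}.
$$

**Theorem B.** *Let the $X_i$ be i.i.d. $N(0,\sigma^2I_d)$, let $\delta\in(0,1)$, and suppose that $\omega\le\frac1{25}$. With probability at least $1-\delta$, simultaneously for all $\theta^0\in\mathbb R^d$ and all $t\ge0$,*

$$
\|\theta^t\|^2\le30\,\sigma^2\sqrt\omega+\min\Big\{\|\theta^0\|^2,\ \frac{3\sigma^2}{2t}\Big\}. \tag{3}
$$

*In particular, $\|\theta^t\|\le6\sigma\,\omega^{1/4}$ for all $t\ge\sqrt{n/d}$.*

Theorem B implies the Main Theorem with $(c_1,c_2,c_3,c_4)=(25,1,1,6)$. It also removes the loss $\alpha$, the product term, the logarithms in the iteration count, and the dependence of that count on $\theta^0$.

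The main contribution is Theorem A and its proof, which to my knowledge are new. The only probabilistic input left is the covariance bound. The proof in [1] already needs a bound of that kind as one step within its part 2.

Several ingredients have precedents:

- Cauchy–Schwarz combined with $|\tanh|\le1$ is a familiar way to show that $M_n$ is bounded (cf. [4]). Comparison with a scalar recursion is also used in [4].
- Daskalakis, Tzamos and Zampetakis [6] observed that near the origin EM behaves like power iteration on the sample covariance matrix.
- The equation $\theta=M_n(\theta)$ has the form of the mean-field equation of the Hopfield model, where bounds through the norm of the pattern covariance matrix are classical (cf. [7]).

The additional observation here is that $\tanh^2y$ lies below a *concave* function of $y^2$. Jensen's inequality then extracts the cubic damping of EM directly from the empirical second moments.

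## 3. The proof

This section is self-contained and is the whole proof of the Main Theorem. We take $\sigma=1$.

### Proof of Theorem A

Let

$$
h(s)=\frac{s}{1+\frac23s},\qquad s\ge0 .
$$

This function is increasing and concave. Since $1/h(s)=1/s+\frac23$, its $t$-fold iterate is $h^{\circ t}(s)=s/(1+\frac23ts)$.

**Step 1: the elementary inequality $\tanh^2y\le h(y^2)$.** Since $(2k+1)!=\prod_{j=1}^k2j(2j+1)\ge6^kk!$, comparing power series gives $\sinh(y)/y\le e^{y^2/6}$. Hence, for $y\ne0$,

$$
\frac1{\tanh^2y}=1+\frac1{\sinh^2y}\ge1+\frac{e^{-y^2/3}}{y^2}\ge\frac1{y^2}+\frac23=\frac1{h(y^2)} .
$$

**Step 2: one EM step.** Let $u$ be a unit vector. By Cauchy–Schwarz, Step 1 and Jensen's inequality,

$$
\langle u,M_n(\theta)\rangle^2
\le\mathbb E_n\langle u,X\rangle^2\cdot\mathbb E_n\tanh^2\langle\theta,X\rangle
\le L\,\mathbb E_nh\big(\langle\theta,X\rangle^2\big)
\le L\,h\big(\mathbb E_n\langle\theta,X\rangle^2\big).
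$$

Maximizing over $u$ and using $\mathbb E_n\langle\theta,X\rangle^2\le L\|\theta\|^2$, we obtain

$$
\|M_n(\theta)\|^2\le L\,h\big(L\|\theta\|^2\big). \tag{4}
$$

**Step 3: iteration.** Put $R=\frac32(L-1/L)$. Then $0\le R\le3(L-1)$ and $1+\frac23LR=L^2$. For $s\ge0$,

$$
L\,h\big(L(R+s)\big)=\frac{L^2(R+s)}{L^2+\frac23Ls}=R+\frac{s}{L^2+\frac23Ls}\le R+h(s).
$$

So by (4), $\|\theta\|^2\le R+s$ implies $\|M_n(\theta)\|^2\le R+h(s)$. Starting from $s=\|\theta^0\|^2$, induction gives $\|\theta^t\|^2\le R+h^{\circ t}(\|\theta^0\|^2)$. ∎

### Proof of Theorem B

Let $A=\mathbb E_nXX^\top-I_d$. It suffices to show that $\|A\|_{\rm op}\le10\sqrt\omega$ with probability at least $1-\delta$, because Theorem A with $L=1+10\sqrt\omega$ then gives (3). This bound is standard [8, Chapter 4], and we include the usual argument.

Let $\mathcal N$ be a maximal $\frac14$-separated subset of the unit sphere. Comparing volumes gives $|\mathcal N|\le9^d$. Every unit vector $u$ is within $\frac14$ of some $v\in\mathcal N$, and then $|u^\top Au-v^\top Av|\le\frac12\|A\|_{\rm op}$. Therefore

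$$
\|A\|_{\rm op}\le2\max_{v\in\mathcal N}|v^\top Av| .
$$

For fixed $v$, the variable $v^\top Av$ is an average of $n$ independent copies of $Z^2-1$. For $|\lambda|\le\frac14$,

$$
\mathbb Ee^{\lambda(Z^2-1)}=e^{-\lambda}(1-2\lambda)^{-1/2}\le e^{2\lambda^2}.
$$

Chernoff's bound with $\lambda=\pm s/4$ gives $\mathbb P(|v^\top Av|>s)\le2e^{-ns^2/8}$ for $0<s\le1$. Taking $s=5\sqrt\omega$ and a union bound,

$$
\mathbb P\big(\|A\|_{\rm op}>10\sqrt\omega\big)\le2\cdot9^d\,e^{-25n\omega/8}\le e^{3d-3n\omega}=\delta^3\le\delta .
$$

Finally, if $t\ge\sqrt{n/d}$ then $1/t\le\sqrt\omega$, so the right side of (3) is at most $36\sqrt\omega$. ∎

### Proof of the Main Theorem

Take $(c_1,c_2,c_3,c_4)=(25,1,1,6)$ and put $\beta=\frac12-2\alpha\in(0,\frac12)$. Since $\log(1/\alpha)>1$, the hypothesis on $n$ gives $d/n\le\omega\le\frac1{25}$. So Theorem B applies, and $\log(n/d)>1$.

The minimum in (3) is at most $\frac32\omega^\beta$, as we see from two cases.

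- If $\|\theta^0\|^2\le d/n$, then $\|\theta^0\|^2\le\omega\le\omega^\beta$.
- Otherwise the first summand in the hypothesis on $t$ is positive, so $t\ge(n/d)^\beta\ge\omega^{-\beta}$.

Since also $\sqrt\omega\le\omega^\beta$, inequality (3) gives $\|\theta^t\|\le6\,\omega^{1/4-\alpha}$. This is at most the second term of (2), and the first term of (2) is nonnegative. ∎

## 4. Remarks

**Remark 1 (both constants in Theorem A are optimal).** Take $n=d=1$ and $X_1=\sqrt L$, so that $M_n(\theta)=\sqrt L\tanh(\sqrt L\,\theta)$. As $L\downarrow1$, the positive fixed point satisfies $\theta^2\sim3(L-1)$. For $L=1$ and $\theta^0\neq0$, the expansion $\coth^2y=y^{-2}+\frac23+O(y^2)$ gives $|\theta^t|^2\sim3/(2t)$.

For Gaussian data with $d=1$, the order $n^{-1/4}$ cannot be improved, by [1, Theorem 4]. That lower bound has a separate short proof in [1], which we do not repeat.

**Remark 2 (fixed points and other data).** Letting $t\to\infty$ in Theorem A shows that every fixed point of $M_n$ satisfies $\|\theta\|^2\le3(L-1)$. This includes the maximum likelihood estimate. Theorem A needs no independence, symmetry or Gaussianity, and $\theta^0$ may depend on the data.

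**Remark 3 (the extra factor $\sigma^2$).** The version of (2) with $\sigma^2$ inside the bracket cannot hold with universal constants as $\sigma\to0$. Take $d=1$, $\delta=\frac14$, $\theta^0=\sigma$ and $X_i=\sigma Z_i$, with $Z_i$ i.i.d. standard normal. Fix $\alpha$, and fix an admissible $n$ so large that the event $\frac1n\sum_iZ_i^2>1$ has probability above $\frac13$.

The sequence $\theta^t/\sigma$ does not depend on $\sigma$. It is generated by a bounded increasing map that fixes $0$, so it converges to some $\xi\ge0$. On the event above the map has slope greater than $1$ at $0$, so $\xi>0$ and the product in (2) tends to $0$.

That version of (2) would therefore give $\mathbb P(\xi>C\sigma^{1/2-2\alpha})\le\frac14$ for every $\sigma$, with $C$ independent of $\sigma$. Letting $\sigma\to0$ contradicts $\mathbb P(\xi>0)>\frac13$.

## 5. The companion theorems

Nothing in this section is needed for the Main Theorem. The paper [1] contrasts that theorem with fast convergence for unequal weights (its Theorem 1), and it describes the balanced population iteration (its Theorem 2). We give short proofs of both, normalized to $\sigma=1$, with $X_i$ i.i.d. $N(0,I_d)$.

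### 5.1 Unequal weights

For known weights $w$ and $1-w$, the EM map is $M_n(\theta)=\mathbb E_n[X\tanh(b+\langle\theta,X\rangle)]$, where $\tanh b=2w-1$. Let $M=\mathbb EM_n$ and $\rho=|2w-1|\in(0,1)$.

**Proposition C** ([1, Theorem 1]). *Put $\kappa_0=1-\rho^2/2$. Then $\|M(\theta)\|\le\kappa_0\|\theta\|$ for all $\theta$. If $\sqrt\omega\le\rho^2/36$, then with probability at least $1-\delta$, for all $\theta^0$ and $t$,*

$$
\|\theta^t\|\le\kappa_0^t\|\theta^0\|+\frac{36(\|\theta^0\|+\rho)}{\rho^2}\sqrt\omega .
$$

We use the classical Chevet–Gordon bound. Let $G\in\mathbb R^{n\times d}$ and $\zeta\in\mathbb R^n$ have independent standard normal entries, and let $V$ be a nonempty closed set of unit vectors in $\mathbb R^n$. For $s>0$, with probability at least $1-e^{-s^2/2}$,

$$
\max_{\|u\|=1,\ v\in V}\langle v,Gu\rangle\le\sqrt d+\mathbb E\max_{v\in V}\langle v,\zeta\rangle+s. \tag{5}
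$$

This is the Sudakov–Fernique inequality followed by Gaussian concentration; see [8, §7.3] and [9, Theorem 5.6]. The comparison of increments it needs is $\|vu^\top-v'u'^\top\|_F^2\le\|u-u'\|^2+\|v-v'\|^2$ for unit vectors.

*Proof.* Replacing $(X_i,b)$ by $(-X_i,-b)$ leaves $M_n$ unchanged, so assume $\tanh b=\rho$. Write $y_-=\max(-y,0)$ and $g(y)=\tanh(b+y)-\rho$. Then $0\le g(y)\le(1-\rho^2)y$ for $y\ge0$, and $y\le g(y)\le0$ for $y\le0$. Hence, for all real $y$ and $z$,

$$
z\,g(y)\le(1-\rho^2)|z||y|+\rho^2z_-y_- .
$$

Put $z=\langle u,X\rangle$ with $\|u\|=1$ and $y=\langle\theta,X\rangle$. Averaging and applying Cauchy–Schwarz gives

$$
\|M_n(\theta)-\rho\,\mathbb E_nX\|\le\big[(1-\rho^2)\Lambda+\rho^2\Lambda_-\big]\|\theta\|, \tag{6}
$$

where $\Lambda=\max_{\|u\|=1}\mathbb E_n\langle u,X\rangle^2$ and $\Lambda_-=\max_{\|u\|=1}\mathbb E_n(\langle u,X\rangle_-)^2$.

The same computation applies with $\mathbb E$ in place of $\mathbb E_n$. There $\mathbb EX=0$, $\Lambda=1$ and $\Lambda_-=\frac12$, which proves the first claim.

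For the second claim, let $G$ have rows $X_i$, and take $s=\sqrt{2\log(3/\delta)}\le2\sqrt{n\omega}$. Apply (5) with three choices of $V$: the whole sphere, the unit vectors with nonpositive coordinates, and the single vector $n^{-1/2}(1,\dots,1)$. With $\varepsilon=3\sqrt\omega$ we get, with probability at least $1-\delta$,

$$
\sqrt\Lambda\le1+\varepsilon,\qquad\sqrt{\Lambda_-}\le2^{-1/2}+\varepsilon,\qquad\|\mathbb E_nX\|\le\varepsilon .
$$

The bracket in (6) is then at most $\kappa:=\kappa_0+3\varepsilon\le1-\rho^2/4$. Iterating (6),

$$
\|\theta^t\|\le\kappa^t\|\theta^0\|+\frac{\rho\,\varepsilon}{1-\kappa}.
$$

Finally, $\kappa^t-\kappa_0^t\le3\varepsilon\,t\kappa^{t-1}\le3\varepsilon/(1-\kappa)$ and $1/(1-\kappa)\le4/\rho^2$, which gives the claim. ∎

### 5.2 The balanced population map

**Proposition D** (a sharper form of [1, Theorem 2]). *For equal weights and every $\theta\ne0$, with $s=\|\theta\|$,*

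$$
\frac1{1+2s^2}\le\frac1{\sqrt{1+2s^2}}\le\frac{\|M(\theta)\|}{\|\theta\|}\le\frac1{\sqrt{1+\pi s^2/2}}\le\gamma_{\rm up}(\theta).
$$

The outermost bounds are those of [1], where the lower one is stated for $s^2\le5/8$.

*Proof.* Rotation invariance and Gaussian integration by parts give

$$
\|M(\theta)\|=\mathbb E[Z\tanh(sZ)]=s\,\mathbb E\cosh^{-2}(sZ).
$$

The lower bound follows from $\cosh y\le e^{y^2/2}$ and $\mathbb Ee^{-aZ^2}=(1+2a)^{-1/2}$.

For the upper bound let $F(y)=\int_0^ye^{-\pi x^2/4}\,dx$. The difference $F-\tanh$ vanishes at $0$ and at $\infty$. For $y>0$ its derivative has the sign of

$$
\frac{2\log\cosh y}{y^2}-\frac\pi4=2\int_0^1\frac{\tanh(vy)}{y}\,dv-\frac\pi4 ,
$$

which decreases from $1-\frac\pi4$ to $-\frac\pi4$. So $F-\tanh$ rises and then falls, and $\tanh\le F$ on $[0,\infty)$. Both functions are odd, so

$$
\mathbb E[Z\tanh(sZ)]\le\mathbb E[ZF(sZ)]=s\,\mathbb Ee^{-\pi s^2Z^2/4}=\frac{s}{\sqrt{1+\pi s^2/2}} .
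$$

Lastly, put $x=s^2/2$ and $q=1-p=\mathbb P(Z>1)>0.158$, so that $\gamma_{\rm up}(\theta)=(1+qx)/(1+x)$. The remaining inequality is $(1+x)^2\le(1+\pi x)(1+qx)^2$. It holds coefficient by coefficient, because $\pi+2q>2$ and $2\pi q+q^2>1$. ∎
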